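# Quilted moduli spaces from three Lagrangian subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li-Bland and Ševera proved a reduction theorem for quasi-Hamiltonian manifolds. They used it to construct and compute symplectic forms on moduli spaces of flat connections over quilted surfaces. We give short, independent proofs of both results in their original generality. A quilted moduli space is a quotient of the intersection of two orbits of Lagrangian subalgebras. Its 2-form is Wall's form of three Lagrangian subspaces, so nondegeneracy follows by taking one orthogonal complement. The general reduction theorem follows from a lifting lemma and a dimension count.

## 1. Statements and earlier work

### 1.1. Conventions

A *quadratic* Lie algebra has an invariant nondegenerate symmetric form, of any signature. A bar over it negates the form. A subspace $U$ is *coisotropic* if $U^\perp\subset U$, and *Lagrangian* if $U^\perp=U$.

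An action on $N$ is a Lie algebra homomorphism $x\mapsto x_N$ to vector fields, and $U\cdot n=\{x_N(n):x\in U\}$. Submanifolds may be injectively immersed. For vector-valued 1-forms, $\langle\alpha,\beta\rangle(X,Y)=\langle\alpha X,\beta Y\rangle-\langle\alpha Y,\beta X\rangle$.

Let $\mu:M\to N$ be smooth, let $S\subset N$ be a submanifold, and let $\mathfrak k$ act on $M$. We call $Q=\mu^{-1}(S)/\mathfrak k$ *regular* if:

- $Z=\mu^{-1}(S)$ is a submanifold, mapped smoothly to $S$, with $TZ=(d\mu)^{-1}(TS)$;
- the $\mathfrak k$-orbits in $Z$ are the fibres of a surjective submersion $q:Z\to Q$.

This is hypothesis (r2) of [LS, §3.1], under which the statements about quotient manifolds are proved there. Some such hypothesis is necessary: for the moment map $y^2$ on the symplectic plane, the quotient at level zero is a line.

### 1.2. Quilted surfaces

Let $\Sigma$ be a compact oriented surface. Let $V\subset\partial\Sigma$ be a finite set meeting every component of $\Sigma$ and of $\partial\Sigma$. It cuts $\partial\Sigma$ into a set $E$ of oriented arcs.

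Let $G$ be a connected Lie group with quadratic Lie algebra $\mathfrak g$ and Maurer–Cartan forms $\theta^L,\theta^R$. **The group may vary from one component of $\Sigma$ to another.** We suppress this in the notation.

A path $\gamma$ runs from $\gamma^-$ to $\gamma^+$, and paths compose like maps. With $\Pi$ denoting the fundamental groupoid, put
$$M=\operatorname{Hom}(\Pi(\Sigma,V),G),\qquad N=G^E,\qquad \mathfrak d=(\bar{\mathfrak g}\oplus\mathfrak g)^E,\qquad \mathfrak h=\mathfrak g^V .$$
Write $g_\gamma$ for the holonomy along $\gamma$, and let $\mu=(g_e)_{e\in E}:M\to N$.

The algebra $\mathfrak d$ acts on $N$, with $(\xi,\zeta)$ acting on a factor $G$ by $\zeta^L-\xi^R$. The algebra $\mathfrak h$ acts on $M$, moving $g_\gamma$ by $\xi_{\gamma^-}^L-\xi_{\gamma^+}^R$. The map $\xi\mapsto(\xi_{e^+},\xi_{e^-})_e$ embeds $\mathfrak h$ in $\mathfrak d$ and makes $\mu$ equivariant. Its image is Lagrangian, because exactly one arc starts and one arc ends at each vertex.

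Define $\vartheta\in\Omega^1(N,\mathfrak d)$ and $\eta\in\Omega^3(N)$ by
$$\vartheta=\tfrac12(-\theta^R_e,\theta^L_e)_{e\in E},\qquad 
\eta(X_1,X_2,X_3)=\tfrac12\sum_e\langle\theta_e^LX_1,[\theta_e^LX_2,\theta_e^LX_3]\rangle .$$
For a Lagrangian subspace $\mathfrak l\subset\mathfrak d$, set
$$\omega_{\mathfrak l}(x_N,y_N)=\langle x,\vartheta(y_N)\rangle\qquad(x,y\in\mathfrak l).$$
We check in §2 that this defines a skew form on each $\mathfrak l\cdot n$.

A *triangulation* presents $\Sigma$ as finitely many oriented triangles with some sides glued in pairs. Its vertex set $W$ must satisfy $W\cap\partial\Sigma=V$, and it need not be simplicial. To obtain one, cut each component into a polygon along arcs between marked points, and cone from an interior point.

Let $\tilde M=\operatorname{Hom}(\Pi(\Sigma,W),G)$, with restriction map $p:\tilde M\to M$. Number the positively oriented sides of each triangle $t$ so that $e_1e_2e_3=1$, and set
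$$c(g,h)=\tfrac12\langle g^{-1}dg,\,dh\,h^{-1}\rangle,\qquad \omega_t=c(g_{e_1},g_{e_2}).$$

**Theorem 1.**

**(a)** There is a unique 2-form $\omega$ on $M$ such that $p^*\omega=\sum_t\omega_t$ for every triangulation. It satisfies
$$d\omega=\mu^*\eta,\qquad \iota_{\xi_M}\omega=\langle\xi,\mu^*\vartheta\rangle\quad(\xi\in\mathfrak h),\qquad \ker\omega\cap\ker d\mu=0 .$$

**(b)** Let $S\subset N$ be an orbit of a Lagrangian subalgebra $\mathfrak l\subset\mathfrak d$. If $Q=\mu^{-1}(S)/(\mathfrak h\cap\mathfrak l)$ is regular, it has a symplectic form $\omega_Q$ with $q^*\omega_Q=\omega|_Z-\mu^*\omega_{\mathfrak l}$.

**(c)** Suppose also that $1\in S$ and that $\mathfrak l$ is *symmetric*, meaning invariant under the simultaneous swap $(\xi_e,\zeta_e)_e\mapsto(\zeta_e,\xi_e)_e$. Then $q^*\omega_Q=\omega|_Z$.

By (a), $\omega$ is the sum of the forms of the components of $\Sigma$.

### 1.3. Reduction

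In this subsection and in §4, $\mathfrak d$ is any quadratic Lie algebra with a Lagrangian subalgebra $\mathfrak h$. It acts on any manifold $N$ with coisotropic stabilizers $\mathfrak s_n$, and $\mu:M\to N$ is any smooth map.

Give the bundle $\mathfrak d\oplus TM\oplus T^*M$ the form
$$\langle(x,X,\alpha),(y,Y,\beta)\rangle=\langle x,y\rangle-\alpha(Y)-\beta(X),$$
and give its sections the bracket
$$[\![(x,X,\alpha),(y,Y,\beta)]\!]=\big([x,y]+Xy-Yx,\ [X,Y],\ L_X\beta-\iota_Yd\alpha-\langle dx,y\rangle\big).\tag{1}$$

A *quasi-Hamiltonian $(\mathfrak d,\mathfrak h)\times N$-structure* with moment map $\mu$ is a Lagrangian subbundle $R$ such that:

- **(Q1)** sections of $R$ are closed under (1);
- **(Q2)** $d\mu(X)=x_N$ for all $(x,X,\alpha)\in R$;
- **(Q3)** if $(x,X,0)\in R$, then $x\in\mathfrak h$, and $x=0$ implies $X=0$.

Let $n=\mu(m)$, and let $a:\mathfrak d\to T_nN$ be the action map. By (Q2), $(a^*\beta,0,\mu^*\beta)\in R_m^\perp=R_m$ for every $\beta\in T_n^*N$. The structure is *exact* if the resulting complex
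$$0\to T_n^*N\to R_m\to T_mM\to0\tag{2}$$
is exact for every $m$.

These are the definitions of [LS], written out after identifying the graph of $\mu$ with $M$. Formula (1) is their product Courant bracket, on sections constant in the $N$-direction. Condition (Q2) says that the anchor is tangent to the graph, and (Q3) is their (m1) and (m2).

**Theorem 2.** Let $R$ be a quasi-Hamiltonian structure, $\mathfrak c\subset\mathfrak d$ a coisotropic subalgebra, and $S\subset N$ a $\mathfrak c$-invariant submanifold. Put
$$\mathfrak k=\mathfrak h\cap\mathfrak c^\perp,\qquad \mathfrak d'=\mathfrak c/\mathfrak c^\perp,\qquad \mathfrak h'=(\mathfrak h\cap\mathfrak c)/\mathfrak k,\qquad Q=\mu^{-1}(S)/\mathfrak k,$$
using the action of $\mathfrak h$ on $M$ determined by $R$ (see §4).

**(a)** If $\mathfrak c$ is Lagrangian, then $C^\infty(M)^{\mathfrak k}$ is naturally a Poisson algebra, in which the functions vanishing on $\mu^{-1}(S)$ form a Poisson ideal.

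**(b)** Suppose that $Q$ is regular and that the $\mathfrak c^\perp$-orbits in $S$ are the fibres of a surjective submersion $r:S\to N'$. Then $Q$ inherits a quasi-Hamiltonian $(\mathfrak d',\mathfrak h')\times N'$-structure $R'$.

**(c)** In (b), if $R$ is exact and $S$ is a $\mathfrak c$-orbit, then $R'$ is exact.

**(d)** If $\mathfrak c$ is Lagrangian and $Q$ is regular, then $Q$ is Poisson, compatibly with (a). It is symplectic if $R$ is exact and $S$ is an orbit.

The two theorems are linked as follows.

**Proposition 3.** In the setting of Theorem 1,
$$R_\omega=\{(x,\ X,\ \langle x,\mu^*\vartheta\rangle-\iota_X\omega):\ d\mu(X)=x_N\}$$
is an exact quasi-Hamiltonian structure on $M$. In the situation of Theorem 1(b), the symplectic form obtained from it by Theorem 2 is $\omega_Q$.

This $R_\omega$ is the structure that [LS, §3.3] associates with a 2-form. Our statements contain theirs as follows.

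| Result in [LS] | Here |
|---|---|
| Theorem 1.1: Poisson and symplectic reduction | Theorem 2(a), (d) |
| Theorems 3.1, 3.2: coisotropic reduction | Theorem 2(b), (c) |
| Theorem 1.2: the quasi-Hamiltonian moduli space | Theorem 1(a), Proposition 3 |
| Theorem 1.3: the symplectic form of a quilted surface | Theorem 1(b), (c), Proposition 3 |

### 1.4. Earlier proofs

In [LS], reduction rests on an imported theorem about clean composition of Courant relations (Proposition 2.1), together with Lemmas A.1 and A.2. Their Theorem 1.3 then needs commutativity of reductions (Proposition 3.2), Pachner moves (Theorem 4.1), and reduction of splittings by means of a connection (Proposition 3.1).

Alekseev, Malkin and Meinrenken [AMM] had treated one marked point per boundary circle. Ševera [S] treated Lagrangian boundary conditions that are transverse at the corners, proving nondegeneracy by Poincaré–Verdier duality.

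The most elementary account of Theorem 1(a) known to me is Meinrenken's [M]. It obtains the first two identities directly and proves independence of choices by cutting and regluing. It singles out the third identity, *minimal degeneracy*, as the exception to this approach, and proves it through a cross-section theorem for Dirac structures.

Broader frameworks for reduction use strong Dirac maps [BM] or shifted Lagrangian intersections [Sa, ABC].

### 1.5. What is new

The theorems are due to Li-Bland and Ševera. The contribution here consists of three simplifications of the proofs.

1. **One linear calculation gives both nondegeneracy statements in Theorem 1.** Sections 2 and 3 use no Dirac geometry, quasi-Hamiltonian reduction theorem, or topological duality.
2. **All gluings are made at once.** Independence of the triangulation follows from freeness of the fundamental groupoid. No reduction in stages, moves between triangulations, or connections are needed.
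3. **The reduced structure in Theorem 2 is the image of one bundle map.** A single dimension count gives constant rank, the Lagrangian property and (Q3). No relations are composed.

Several ingredients are borrowed, and all are proved below. Lemma 4 is a version of Wall's lemma on three Lagrangian subspaces [W]. The splitting $\vartheta$ is from [ABM], and the forms $\omega_{\mathfrak l}$ generalize the conjugacy-class forms of [AMM]. The central extension in §3 is Ševera's [S], and the sewing subalgebra is from [LS].

Working in $\mathfrak d\oplus TM\oplus T^*M$ follows [BCS]. The argument for the Jacobi identity is Courant's [C], descent along flows is standard (compare [BM]), and the proof of Theorem 2(c) follows [LS].

Beyond calculus on manifolds, we use only elementary surface topology: the edge-path presentation of the fundamental groupoid, and freeness of the fundamental group of a surface with boundary.

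## 2. Two orbits

In this section $N=G^E$ and $\mathfrak d=(\bar{\mathfrak g}\oplus\mathfrak g)^E$, for any finite set $E$.

For $n=(g_e)\in N$, define $\sigma_n:\mathfrak d\to\mathfrak d$ on the $e$-th summand by
$$\sigma_n(\xi,\zeta)=(\operatorname{Ad}_{g_e}\zeta,\ \operatorname{Ad}_{g_e}^{-1}\xi).$$
This involution reverses the sign of the form, so $\langle x,\sigma_ny\rangle$ is skew in $x,y$. The definition of $\vartheta$ gives $\vartheta(x_N)=\frac12(x-\sigma_nx)$ at $n$. Hence
$$\langle x,\vartheta(y_N)\rangle+\langle y,\vartheta(x_N)\rangle=\langle x,y\rangle .\tag{3}$$

The two eigenspaces of $\sigma_n$ are isotropic and complementary, hence Lagrangian. The $+1$-eigenspace is the stabilizer $\mathfrak s_n$. The $-1$-eigenspace $\mathfrak s_n^-$ therefore maps isomorphically onto $T_nN$.

If $\mathfrak l$ is Lagrangian, (3) shows that $\langle x,\vartheta(y_N)\rangle$ is skew on $\mathfrak l$. It thus depends only on $x_N$ and $y_N$, so $\omega_{\mathfrak l}$ is well defined. Since its value is $-\frac12\langle x,\sigma_ny\rangle$,
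$$\sigma_n\mathfrak l=\mathfrak l\quad\Longrightarrow\quad\omega_{\mathfrak l}=0\text{ at }n.\tag{4}$$

**Lemma 4.** For any Lagrangian subspaces $\mathfrak h,\mathfrak l\subset\mathfrak d$, the kernel of $\omega_{\mathfrak h}-\omega_{\mathfrak l}$ on $(\mathfrak h\cdot n)\cap(\mathfrak l\cdot n)$ is $(\mathfrak h\cap\mathfrak l)\cdot n$.

*Proof.* Write two vectors of the intersection as $X=x_N$ with $x\in\mathfrak h$, and $Y=y_N$ with $y\in\mathfrak l$. By (3),
$$(\omega_{\mathfrak h}-\omega_{\mathfrak l})(X,Y)=\omega_{\mathfrak h}(X,Y)+\omega_{\mathfrak l}(Y,X)=\langle x,y\rangle .$$
The possible $y$ form the subspace $\mathfrak l\cap(\mathfrak h+\mathfrak s_n)$. So $X$ is in the kernel exactly when $x$ lies in its orthogonal complement $\mathfrak l+(\mathfrak h\cap\mathfrak s_n)$. As $x\in\mathfrak h$, this means $x\in(\mathfrak h\cap\mathfrak l)+(\mathfrak h\cap\mathfrak s_n)$, or equivalently $X\in(\mathfrak h\cap\mathfrak l)\cdot n$. ∎

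We also need two differential identities, valid for $x\in\mathfrak d$:
$$L_{x_N}\vartheta=-[x,\vartheta],\qquad \iota_{x_N}\eta=-\langle x,d\vartheta\rangle .\tag{5}$$
It suffices to check them on one factor, with $x=(\xi,\zeta)$. The first holds because the flow of $x_N$ is $g\mapsto e^{-t\xi}ge^{t\zeta}$. By the Maurer–Cartan equations, both sides of the second take the value $\frac12\langle\zeta-\operatorname{Ad}_g^{-1}\xi,[\theta^LX,\theta^LY]\rangle$ on $(X,Y)$.

**Lemma 5.** On an orbit $S$ of a Lagrangian subalgebra $\mathfrak l$, the form $\omega_{\mathfrak l}$ is smooth and $d\omega_{\mathfrak l}=\eta|_S$. If $\mathfrak l$ is symmetric and $1\in S$, then $\omega_{\mathfrak l}=0$ on $S$.

*Proof.* The fields $y_N$ with $y\in\mathfrak l$ span $TS$, and $\iota_{y_N}\omega_{\mathfrak l}=\langle y,\vartheta\rangle|_S$. This gives smoothness. For $x,y\in\mathfrak l$, (5) gives, on $S$,
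$$\iota_{y_N}L_{x_N}\omega_{\mathfrak l}=L_{x_N}\langle y,\vartheta\rangle-\langle[x,y],\vartheta\rangle=0 .$$
So $\omega_{\mathfrak l}$ is invariant, and $\iota_{x_N}d\omega_{\mathfrak l}=-d\langle x,\vartheta\rangle=\iota_{x_N}\eta$.

Symmetry means $\sigma_1\mathfrak l=\mathfrak l$. In that case $\omega_{\mathfrak l}$ vanishes at $1$ by (4), and on the whole orbit by invariance. ∎

## 3. Proof of Theorem 1

Fix a triangulation. The groupoid $\Pi(\Sigma,V)$ is free. For a basis, take in each component free generators of the fundamental group at one marked point, and one path from that point to each other marked point. Adding a path to each point of $W\setminus V$ extends this to a basis of $\Pi(\Sigma,W)$. Thus $M$ is a product of copies of $G$, and $p$ is a projection $M\times G^{W\setminus V}\to M$.

### Step 1. The form $\omega$

For $G$-valued maps $g,h,k$, we have $c(g,1)=c(1,g)=c(g,g^{-1})=0$ and
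$$c(gh,k)-c(h,k)=c(g,hk)-c(g,h).\tag{6}$$
Indeed, both sides equal $\frac12\langle g^{-1}dg,\operatorname{Ad}_h(dk\,k^{-1})\rangle$. Hence $C^\infty(\tilde M,G)\times\Omega^2(\tilde M)$ is a group, with
$$(g,b)(g',b')=(gg',\ b+b'-c(g,g')),\qquad (g,b)^{-1}=(g^{-1},-b).$$

By freeness, $\gamma\mapsto g_\gamma$ lifts on each component of $\Sigma$ to a homomorphism $\gamma\mapsto(g_\gamma,b_\gamma)$, with $b_\gamma=0$ on the basis. The relation $e_1e_2e_3=1$ of a triangle gives $\omega_t=b_{e_1}+b_{e_2}+b_{e_3}$. Glued sides cancel in the sum, because $b_{\gamma^{-1}}=-b_\gamma$. Therefore
$$\sum_t\omega_t=\sum_{e\in E}b_e .$$

Each boundary arc is a word in the basis of $\Pi(\Sigma,V)$. So the right side is $p^*\omega$, for a form $\omega$ on $M$ computed from these words without reference to the triangulation. It is unique because $p^*$ is injective.

### Step 2. $\tilde M$ as an intersection

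Apply §2 to the set of all sides of the disjoint triangles. Separating boundary sides from glued sides, write the resulting manifold and algebra as
$$\hat N=N\times N_0,\qquad \hat{\mathfrak d}=\mathfrak d\oplus\mathfrak d_0 .$$
Their forms are $(\vartheta,\vartheta_0)$ and $\eta+\eta_0$. We use two Lagrangian subalgebras.

*Corners.* Let $\hat{\mathfrak h}\subset\hat{\mathfrak d}$ have one copy of $\mathfrak g$ for each corner of each triangle, embedded as in §1.2. Its orbit through $1$ is
$$O=\{g_{e_1}g_{e_2}g_{e_3}=1\text{ for every triangle}\}.$$
On $O$ we have $\omega_{\hat{\mathfrak h}}=\sum_t\omega_t$. To see this, let $x\in\hat{\mathfrak h}$ be $\xi$ placed at the corner $e_1^-=e_2^+$ of $t$. It moves $g_{e_1}$ by $\xi^L$ and $g_{e_2}$ by $-\xi^R$, so
$$\iota_{x_{\hat N}}\omega_t=\tfrac12\langle\xi,\theta^L_{e_1}+\theta^R_{e_2}\rangle=\iota_{x_{\hat N}}\omega_{\hat{\mathfrak h}} .$$
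The other corners follow, because (6) makes $\omega_t$ cyclically symmetric on $O$.

*Seams.* Let $\mathfrak l_0\subset\mathfrak d_0$ consist of the elements with $(\xi_{\bar e},\zeta_{\bar e})=(\zeta_e,\xi_e)$ for each glued pair $e,\bar e$. This is a symmetric Lagrangian subalgebra. Its orbit through $1$ is $S_0=\{g_{\bar e}=g_e^{-1}\}$. By Lemma 5, on $S_0$ we have
$$\omega_{\mathfrak l_0}=0,\qquad \eta_0=0,\qquad \langle x,\vartheta_0\rangle=0\quad(x\in\mathfrak l_0).\tag{7}$$

The edge-path presentation of $\Pi(\Sigma,W)$ gives the first of the equalities
$$\tilde M=O\cap(N\times S_0),\qquad T\tilde M=TO\cap T(N\times S_0).\tag{8}$$
The bijection between basis holonomies and side holonomies is given in both directions by words. Hence it embeds $\tilde M$, and it is valid for every group. Applying it to the tangent group $TG$ gives the second equality.

Finally,
$$\hat{\mathfrak h}\cap(\mathfrak d\oplus\mathfrak l_0)=\mathfrak g^W,\tag{9}$$
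because the equations of $\mathfrak l_0$ say exactly that the labels of identified corners agree. An element $\xi\in\mathfrak g^W$ has $\mathfrak d$-component $\xi|_V\in\mathfrak h$. Its vector field on $\tilde M$ projects to that of $\xi|_V$ on $M$.

### Step 3. Conclusions

We now know that $p^*\omega$ is the restriction of $\omega_{\hat{\mathfrak h}}$ to $\tilde M$. The projection $\tilde M\to N$ is $\mu\circ p$. By Lemma 5 and (7),
$$d\,p^*\omega=p^*\mu^*\eta,\qquad \iota_{\xi_{\tilde M}}p^*\omega=p^*\langle\xi|_V,\mu^*\vartheta\rangle\quad(\xi\in\mathfrak g^W).$$
These give the first two identities of (a). The rest follows from one statement.

**Kernel formula.** *Let $m\in M$ and $n=\mu(m)$, and let $\mathfrak l\subset\mathfrak d$ be any Lagrangian subspace. On $U=(d_m\mu)^{-1}(\mathfrak l\cdot n)$, the form $\omega-\mu^*\omega_{\mathfrak l}$ has kernel $(\mathfrak h\cap\mathfrak l)\cdot m$.*

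*Proof.* Choose $\tilde m\in p^{-1}(m)$, and apply Lemma 4 at $\tilde m\in\hat N$ to $\hat{\mathfrak h}$ and $\mathfrak l\oplus\mathfrak l_0$. By (8), the intersection in that lemma is $(dp)^{-1}(U)$. By (7), the form on it is $p^*(\omega-\mu^*\omega_{\mathfrak l})$. By the lemma and (9), its kernel is
$$\{\xi\in\mathfrak g^W:\ \xi|_V\in\mathfrak l\}\cdot\tilde m .$$
Now apply the surjection $dp$. ∎

First take $\mathfrak l=\mathfrak s_n^-$. Then $U=T_mM$, and $\omega_{\mathfrak l}=0$ by (4). Thus $\ker\omega=(\mathfrak h\cap\mathfrak s_n^-)\cdot m$. If $\xi\in\mathfrak h\cap\mathfrak s_n^-$ and $d\mu(\xi_M)=0$, then $\xi\in\mathfrak s_n\cap\mathfrak s_n^-=0$. This completes (a).

Next take $\mathfrak l$ and $S$ as in (b). Regularity gives $U=T_mZ$ for $m\in Z$. The form $\omega|_Z-\mu^*\omega_{\mathfrak l}$ is closed by (a) and Lemma 5, and its kernel is $\ker dq$. The fibres of $q$ are connected, so it descends to a symplectic form on $Q$. This is (b).

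Part (c) is now the last assertion of Lemma 5. ∎

## 4. Proof of Theorem 2

This section is independent of §§2–3.

By (Q3), the kernel of $R_m\to T_m^*M$ injects into $\mathfrak h$. Since $\dim R_m=\dim\mathfrak h+\dim M$, the projection $R\to T^*M$ is onto, and its kernel is spanned by smooth sections
$$u_\xi=(\xi,\xi_M,0),\qquad \xi\in\mathfrak h .$$
By (Q1), $\xi\mapsto\xi_M$ is an action. By (Q2), $\mu$ is equivariant.

Put $R^{\mathfrak c}=\{(x,X,\alpha)\in R:x\in\mathfrak c\}$.

**Lemma 6 (lifting).** The image of $R^{\mathfrak c}_m$ in $T_m^*M$ is the annihilator of $\mathfrak k\cdot m$. Moreover, there is a smooth splitting $\lambda:T^*M\to R$ that maps all these annihilators into $R^{\mathfrak c}$.

*Proof.* Pairing $(x,X,\alpha)\in R$ with $u_\kappa$ gives $\langle x,\kappa\rangle=\alpha(\kappa_M)$. So $\alpha$ annihilates $\mathfrak k\cdot m$ if and only if $x\in\mathfrak k^\perp=\mathfrak h+\mathfrak c$.

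Choose a linear map $P:\mathfrak d\to\mathfrak h$ such that $x-Px\in\mathfrak c$ whenever $x\in\mathfrak h+\mathfrak c$. Take any smooth splitting, and replace each of its values $(x,X,\alpha)$ by $(x,X,\alpha)-u_{Px}$. ∎

### Proof of (a)

Call a section $(x_f,X_f,df)$ of $R$, with $x_f$ taking values in $\mathfrak c$, a *lift* of $f$. By Lemma 6, a function has a lift exactly when it is $\mathfrak k$-invariant.

Define $\{f,g\}=X_fg$. Isotropy of $R$ and $\mathfrak c$ gives $X_fg=-X_gf$ for all choices of lifts. So the bracket is well defined, skew, and a derivation in each variable.

By (1), the bracket of two lifts has the form
$$(z,\ [X_f,X_g],\ d\{f,g\}),$$
where $z$ takes values in $\mathfrak c$. This is a lift of $\{f,g\}$. Hence $\{f,g\}$ is invariant, and $\{\{f,g\},h\}=[X_f,X_g]h$, which is the Jacobi identity.

Let $m(t)$ be an integral curve of $X_f$ starting in $\mu^{-1}(S)$. By (Q2), $\mu(m(t))$ is an integral curve of the time-dependent field $(x_f(m(t)))_N$, which is tangent to $S$. By uniqueness of solutions, it stays in $S$ for small $t$. Thus, if $g$ vanishes on $\mu^{-1}(S)$, so does $X_fg$. ∎

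### Proof of (b)

*The target.* For a subspace $U\subset\mathfrak d$, let $U'$ be the image of $U\cap\mathfrak c$ in $\mathfrak d'$. The identity $(U^\perp+\mathfrak c^\perp)\cap\mathfrak c=(U^\perp\cap\mathfrak c)+\mathfrak c^\perp$ says that
$$(U')^\perp=(U^\perp)'.\tag{10}$$
In particular, $\mathfrak h'$ is Lagrangian.

Invariance of the form makes $\mathfrak c^\perp$ an ideal of $\mathfrak c$, so $\mathfrak d'$ acts on $N'$. Its stabilizer at $r(n)$ is $(\mathfrak s_n)'$, which is coisotropic by (10). By equivariance, $r\circ\mu$ descends to a map $\mu':Q\to N'$.

*The bundle map.* Put $A=R^{\mathfrak c}|_Z$. By Lemma 6,
$$A=\{u_\xi:\xi\in\mathfrak h\cap\mathfrak c\}\ \oplus\ \lambda(\operatorname{ann}\ker dq),$$
so $A$ is a smooth vector bundle over $Z$.

Let $(x,X,\alpha)\in A$. Then $d\mu(X)=x_N\in TS$, so $X\in TZ$. Also $\alpha|_{TZ}=q^*\alpha'$ for a unique covector $\alpha'$ on $Q$. Define
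$$\Phi(x,X,\alpha)=(x+\mathfrak c^\perp,\ dq(X),\ \alpha')\ \in\ \mathfrak d'\oplus TQ\oplus T^*Q .$$
This smooth bundle map covers $q$ and preserves the bilinear forms. We show that its image is the required $R'$.

*The dimension count.* The space $\Phi(A_z)$ is isotropic, so its dimension is at most $\dim\mathfrak h'+\dim Q$. By Lemma 6 it projects onto $T^*_{q(z)}Q$. The kernel of this projection therefore has dimension at most $\dim\mathfrak h'$.

That kernel contains the elements $\Phi(u_\xi)$ with $\xi\in\mathfrak h\cap\mathfrak c$, whose first components fill $\mathfrak h'$. Hence both bounds are attained, and the kernel maps isomorphically onto $\mathfrak h'$. Thus $\Phi$ has constant rank, and $\Phi(A_z)$ is Lagrangian and satisfies (Q3). Condition (Q2) follows by applying $dr$ to $d\mu(X)=x_N$.

*Descent.* For $\kappa\in\mathfrak k$,
$$[\![u_\kappa,(x,X,\alpha)]\!]=([\kappa,x]+\kappa_Mx,\ [\kappa_M,X],\ L_{\kappa_M}\alpha).$$
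This is the Lie derivative along $\Psi_t=(e^{-t\operatorname{ad}\kappa},\phi_{t*},\phi_{t*})$, where $\phi_t$ is the local flow of $\kappa_M$. It preserves sections of $R$, so $\Psi_t$ preserves $R$.

The flow also preserves $\mathfrak c$ and, locally, $Z$. It induces the identity on $\mathfrak d'$ and on $Q$. Hence it preserves $A$, and $\Phi\circ\Psi_t=\Phi$. So $R'_{q(z)}:=\Phi(A_z)$ depends only on $q(z)$. Local sections of $q$ show that $R'$ is a smooth subbundle.

*Condition (Q1).* The map $A\to q^*R'$ is a surjection of vector bundles. Near a point of $Z$, we may therefore lift two sections $(x_i',X_i',\alpha_i')$ of $R'$ to sections of $A$, and extend these to sections $(x_i,X_i,\alpha_i)$ of $R$. Along $Z$:

- $x_i$ takes values in $\mathfrak c$, with class $x_i'\circ q$;
- $X_i$ is tangent to $Z$ and is $q$-related to $X_i'$;
- $\alpha_i$ pulls back to $q^*\alpha_i'$.

Every term of (1) respects these relations. Indeed, Cartan calculus is natural, and $\mathfrak c\to\mathfrak d'$ preserves brackets and inner products. So the bracket of the lifts lies in $A$, and $\Phi$ maps it to the bracket of the original sections. That bracket therefore lies in $R'$. ∎

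### Proof of (c)

Exactness of (2) is equivalent to the following condition:

> **(E)** $R_m\to T_mM$ is onto, and $a:\mathfrak d\to T_nN$ is onto with Lagrangian kernel.

To see this, assume that $R_m\to T_mM$ is onto, as both conditions require. Then (Q2) gives $\operatorname{im}d\mu\subset\operatorname{im}a$. So $T_n^*N\to R_m$ is injective exactly when $a$ is onto. Given that, exactness in the middle says $\dim N=\frac12\dim\mathfrak d$. This holds exactly when the coisotropic subspace $\mathfrak s_n$ is Lagrangian.

Now let $R$ be exact, and let $S$ be a $\mathfrak c$-orbit. Then $\mathfrak d'$ acts transitively on $N'$, with Lagrangian stabilizers along $\mu'(Q)$ by (10).

Given $X\in T_zZ$, choose $(x,X,\alpha)\in R_z$ and put $n=\mu(z)$. Since $x_N\in T_nS=\mathfrak c\cdot n$, we have $x\in\mathfrak c+\mathfrak s_n$. Also $\mathfrak s_n=\mathfrak s_n^\perp=\operatorname{im}a^*$. Subtracting a suitable $(a^*\beta,0,\mu^*\beta)$ therefore gives an element of $A_z$ with the same $X$. Hence $R'\to TQ$ is onto, and (E) holds for $R'$. ∎

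### Proof of (d)

Here $\mathfrak d'=0$. The construction of $R'$, properties (Q1) and (Q3), and the surjectivity just proved did not use $N'$. So we may take the target to be a point.

Applying (a) to $Q$ gives a Poisson bracket on all of $C^\infty(Q)$, with graph $R'$. Since $\Phi$ takes lifts to lifts, the restriction map $C^\infty(M)^{\mathfrak k}\to C^\infty(Q)$ preserves brackets. If $R$ is exact and $S$ is an orbit, then $R'\to TQ$ is onto, so the bracket is nondegenerate. ∎

## 5. Proof of Proposition 3

This section only translates Theorem 1 into the language of §1.3. Put $\Theta=\mu^*\vartheta$.

The algebra $\mathfrak d$ acts transitively on $N=G^E$ with Lagrangian stabilizers. So $R_\omega$ is a subbundle of rank $\dim M+\frac12\dim\mathfrak d$, and it satisfies (Q2) and (E). It is isotropic by (3), hence Lagrangian.

By Theorem 1(a), $(\xi,\xi_M,0)\in R_\omega$ for every $\xi\in\mathfrak h$. Pairing these elements with any $(x,X,0)\in R_\omega$ gives $x\in\mathfrak h^\perp=\mathfrak h$. If $x=0$, then $X\in\ker\omega\cap\ker d\mu=0$. This is (Q3).

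For (Q1), take sections $(x,X,\alpha)$ and $(y,Y,\beta)$ of $R_\omega$, and put $z=[x,y]+Xy-Yx$. Expand $x$ and $y$ in a basis of $\mathfrak d$. The action property, (5), and $d\omega=\mu^*\eta$ give
$$d\mu[X,Y]=z_N,\qquad L_X\Theta=-[x,\Theta]+\vartheta((dx)_N),\qquad \iota_Xd\omega=-\langle x,d\Theta\rangle .$$
Using these identities and (3),
$$\begin{aligned}
L_X\beta-\iota_Yd\alpha
&=\langle Xy-Yx,\Theta\rangle+\langle y,L_X\Theta\rangle+\langle dx,\vartheta(y_N)\rangle\\
&\qquad-\iota_{[X,Y]}\omega-\iota_Y\big(\iota_Xd\omega+\langle x,d\Theta\rangle\big)\\
&=\langle z,\Theta\rangle-\iota_{[X,Y]}\omega+\langle dx,y\rangle .
\end{aligned}$$
So the bracket (1) lies in $R_\omega$.

Finally, reduce by $\mathfrak l$ along an orbit $S$. For $(x,X,\alpha)\in R_\omega|_Z$ with $x\in\mathfrak l$,
$$\alpha|_{TZ}=\mu^*\iota_{x_N}\omega_{\mathfrak l}-\iota_X(\omega|_Z)=-\iota_Xq^*\omega_Q .$$
Therefore $R'=\{(0,Y,-\iota_Y\omega_Q):Y\in TQ\}$. In the sign convention of [LS, §3.3], this is the structure defined by $\omega_Q$. ∎
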